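\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\f}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{The Measure of the Largest $H$-Intersecting Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of graphs on $n$ labelled vertices is \emph{$H$-intersecting} if every two of its members share a copy of the graph $H$. Let $M(n,p,H)$ be the largest probability that $G(n,p)$ belongs to such a family.

Keller and Lifshitz proved that $1-M(n,p,H)\le e^{-n^2/C(p,H)}$ for every fixed $p>1/2$, and asked what happens when $p$ approaches $1/2$.

We determine the optimal constant in their theorem: if $\chi(H)=r+1$, then
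\[
1-M(n,p,H)=\big(4p(1-p)\big)^{(1+o(1))n^2/(4r)}.
\]
This holds uniformly as soon as $p-1/2$ is much larger than $n^{-1/\max\{2,m_2(H)\}}$ times a power of $\log n$, and no logarithm is needed if $m_2(H)<2$. The range is optimal up to the logarithm whenever $H$ is non-bipartite or $m_2(H)\ge2$. For cliques and fixed $p>1/\sqrt2$ we determine $1-M(n,p,H)$ up to a factor of $1+o(1)$, and we show that the resulting formula fails for $1/2<p\le1/\sqrt2$.
\end{abstract}

\section{Introduction}

Let $\G_n$ be the set of graphs with vertex set $[n]=\{1,\ldots,n\}$. We write $E$ for the set of all $N=\binom n2$ pairs of vertices, and $\mu_p$ for the law of $G(n,p)$. Logarithms are natural.

A family $\f\subset\G_n$ is \emph{$H$-intersecting} if $G_1\cap G_2$ contains a copy of $H$ for all $G_1,G_2\in\f$. We denote by $M(n,p,H)$ the maximum of $\mu_p(\f)$ over these families. Their study goes back to Simonovits and S\'os, who conjectured that $M(n,1/2,K_3)=1/8$. Chung, Graham, Frankl and Shearer~\cite{CGFS} obtained the upper bound $1/4$, and the conjecture was settled in~\cite{EFF} in the following form.

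\begin{theorem}[Ellis, Filmus, and Friedgut, 2012]
If $n\ge3$ and $p\le1/2$, then $M(n,p,K_3)=p^3$.
\end{theorem}

The analogue at $p=1/2$ was proved for $K_4$ by Berger and Zhao~\cite{BZ}, and for all large cliques by Fang and Huang~\cite{FH}. See~\cite{Gil} for recent progress on bipartite graphs. Ellis et al.\ expected their theorem to persist up to $p=3/4$. Keller and Lifshitz~\cite{KL} showed that the behavior changes as soon as $p$ passes $1/2$.

\begin{theorem}[Keller and Lifshitz, 2016]\label{Thm:KL}
For every $H$ and $p>1/2$ there is $C=C(p,H)$ such that $1-M(n,p,H)\le e^{-n^2/C}$ for all large $n$.
\end{theorem}

Their inductive construction does not identify the best constant $C$. They also asked how far above $1/2$ one must take $p=p(n)$ for $M(n,p,H)$ to approach $1$.

\medskip

In this paper we find the best constant for every $H$, while allowing $p$ to tend to $1/2$. From now on $1/2<p<1$, and
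\[
\eps=p-\tfrac12,\qquad D=-\tfrac12\log\big(4p(1-p)\big)=\sum_{j\ge1}\frac{(2\eps)^{2j}}{2j}\ge2\eps^2 .
\]
If $H$ contains a cycle, let $m_2(H)$ be the maximum of $(e(F)-1)/(v(F)-2)$ over the subgraphs $F$ of $H$ with at least three vertices. For a forest, put $m_2(H)=1$. Define
\[
\eps_H(n)=\begin{cases}
n^{-1/2}&\text{if }m_2(H)<2,\\
n^{-1/2}\log^3n&\text{if }m_2(H)=2,\\
(n^{-1}\log^2n)^{1/m_2(H)}&\text{if }m_2(H)>2.
\end{cases}
\]

\begin{theorem}\label{Main}
For every graph $H$ with $\chi(H)=r+1\ge2$ and every $\gamma>0$, there is $K=K(H,\gamma)$ such that whenever $n\ge K$ and $\frac12+K\eps_H(n)\le p<1$,
\[
e^{-(1/r+\gamma)DN}\le 1-M(n,p,H)\le e^{-(1/r-\gamma)DN}.
\]
\end{theorem}

For cliques we can go beyond the exponent. Given an unordered partition $\Pi$ of $[n]$ into at most $r$ parts, let $E_\Pi$ be the set of pairs lying inside a part, and let $N_\Pi=|E_\Pi|$. Put
\[
\beta(j)=\Pr[\mathrm{Bin}(j,p)<j/2]+\tfrac12\Pr[\mathrm{Bin}(j,p)=j/2],\qquad \Sigma=\sum_\Pi\beta(N_\Pi).
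\]

\begin{theorem}\label{Thm:Clique}
Fix $r\ge2$ and $p$. If $1/\sqrt2<p<1$, then
\[
1-M(n,p,K_{r+1})=(1+o(1))\Sigma=\Theta\Big(r^n\,n^{-(r+1)/2}\big(4p(1-p)\big)^{n(n-r)/(4r)}\Big).
\]
If $1/2<p\le1/\sqrt2$, then $1-M(n,p,K_{r+1})\ge e^{\Omega(n)}\Sigma$.
\end{theorem}

For fixed $p$, a family as in Theorem~\ref{Main} can be obtained from the container theorem~\cite{BMS,ST}, by requiring a majority of the pairs outside each container. With the standard bound on the number of containers, this stops working near $\eps=n^{-1/(2m_2(H))}$. We work instead with weighted graphs, at about $\log(1/\eps)$ scales of sparsity. At each scale we use linear inequalities to discard the weighted graphs which do not resemble a survivor from the previous scale. Sparser scales need more inequalities, but $G(n,p)$ is correspondingly less likely to violate each of them. The argument draws on Talagrand's view of chaining as a covering by half-spaces~\cite{Tal}, and on the use of dense models in sparse extremal problems~\cite{CG}. The construction for Theorem~\ref{Thm:Clique} follows the stability method used to count $K_{r+1}$-free graphs~\cite{KPR}.

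\medskip\noindent
The next proposition shows that there is little room to extend the range of Theorem~\ref{Main}, except for sparse bipartite graphs.

\begin{proposition}\label{Prop:Window}
Let $H$ contain a cycle. There is $c=c(H)>0$ such that $M(n,p,H)\le2/3$ for large $n$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\eps\le cn^{-1/m_2(H)}$;
\item[(b)] $H$ is not bipartite and $\eps\le cn^{-1/2}$;
\item[(c)] $H$ is the $35$-vertex counterexample to Sidorenko's conjecture from~\cite{OAI}, and $\eps\le n^{-1/m_2(H)+c}$.
\end{enumerate}
\end{proposition}

Thus the threshold window of~\cite{KL} has width $\Theta(n^{-1/2})$ for every non-bipartite $H$ with $m_2(H)<2$, such as an odd cycle of length at least five. For every $H$ with $m_2(H)\ge2$, including $K_t$ and $K_{s,t}$ for $s,t\ge3$, its width is $n^{-1/m_2(H)}$ up to a power of $\log n$. We do not determine this power. Nor do we determine the window for bipartite graphs with $1<m_2(H)<2$, even for $C_4$. The natural guess there is $n^{-1/m_2(H)+o(1)}$, and part~(c) shows that it is false in general.

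\section{Proof of Theorem~\ref{Main}}

Write $v=v(H)$, $h=e(H)$ and $m=m_2(H)$. We identify graphs with their indicator vectors in $\mathbb R^E$. Norms and the inner product $\langle\cdot,\cdot\rangle$ refer to the uniform probability measure on $E$, while $x\cdot y=\sum_ex_ey_e$. For $f$ in the box $\Omega=[0,1/(2\eps)]^E$, put
\[
x^f=\tfrac12+\eps f\in[\tfrac12,1]^E,\qquad I(f)=\sum_{e\in E}\KL(x^f_e),
\]
where $\KL(x)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}$. Note that $\KL(1/2)=D$.

The \emph{cost} of an affine function $\ell:\mathbb R^E\to\mathbb R$ is $\Ex e^{\ell(G)}$, where $G\sim G(n,p)$. We say that $\ell$ \emph{excludes} $f$ if $\ell(x^f)>0$. We shall need Chernoff's bound in the following form.

\begin{proposition}\label{Prop:Chernoff}
If $Q\subset\Omega$ is compact and convex and $I>R$ on $Q$, then some affine function of cost $e^{-R}$ excludes all of $Q$.
\end{proposition}

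\begin{proof}
We have $I(f)=\sup_{\lambda}(\lambda\cdot x^f-\log\Ex e^{\lambda\cdot G})$. By the minimax theorem, a single $\lambda$ makes the expression in parentheses larger than $R$ throughout $Q$. Take $\ell(x)=\lambda\cdot x-\log\Ex e^{\lambda\cdot G}-R$.
\end{proof}

The first lemma turns affine functions into an intersecting family.

\begin{lemma}\label{Lem:Family}
Let $\mathcal L$ be a finite set of affine functions of total cost $\tau$. If every $f\in\Omega$ with $H$-free support is excluded by a member of $\mathcal L$, then $M(n,p,H)\ge1-\tau$.
\end{lemma}

\begin{proof}
Let $T$ be an $H$-free graph. By the minimax theorem, some convex combination $\ell_T$ of $\mathcal L$ excludes all $f\in\Omega$ supported on $T$. Write
\[
\ell_T(x)=a_T+\sum_eb_T(e)(p-x_e),\qquad \ell_T^+(x)=a_T+\sum_eb_T(e)^+(p-x_e),
\]
where $b^+=\max\{b,0\}$. Let $\f$ consist of the graphs $G$ with $\ell^+_T(G)\le0$ for every $H$-free $T$.

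Suppose that $G_1,G_2\in\f$ and that $T=G_1\cap G_2$ is $H$-free. Put $y_e=1$ if $e\in T$ and $b_T(e)>0$, and $y_e=1/2$ otherwise. Then $y=x^f$ for some $f$ supported on $T$. Comparing term by term gives $\ell^+_T((G_1+G_2)/2)\ge\ell_T(y)>0$, a contradiction. So $\f$ is $H$-intersecting.

We claim that
\begin{equation}\label{Eq:Contraction}
\Ex\exp\max_T\ell_T^+(G)\le\Ex\exp\max_T\ell_T(G).
\end{equation}
This suffices, as the left side is at least $1-\mu_p(\f)$ and the right side is at most $\tau$. Inequality~\eqref{Eq:Contraction} is a version of the contraction principle~\cite{LT}. Changing one coordinate at a time and conditioning on the others, we reduce it to
\[
\Ex\exp\max_T(a_T+b_T^+\xi)\le\Ex\exp\max_T(a_T+b_T\xi),
\]
where now $a_T,b_T$ are arbitrary reals and $\xi\in\{p,p-1\}$ has mean zero. Let $T_0$ maximize $a_T+b_T^+p$. If $b_{T_0}\ge0$, the inequality holds for each value of $\xi$. Otherwise the left side is at most $e^{a_{T_0}}\le\Ex\exp(a_{T_0}+b_{T_0}\xi)$, by Jensen's inequality.
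\end{proof}

\medskip\noindent
Next we introduce a count of copies of $H$ which discounts overlaps, in the spirit of Janson's inequality. Let $w$ assign non-negative weights, of total $|w|$, to the copies of $H$ in a graph $\Gamma$. For a vertex set $U$, let $w(U)$ be the weight of the copies which contain all vertices of $U$ and have an edge inside $U$. For $\Lambda\ge0$ define, with $0^0=1$,
\[
Z_\Lambda(\Gamma)=\max_w\Big(2|w|-\sum_{|U|\ge2}\Lambda^{|U|-2}w(U)^2\Big).
\]
This function is monotone in $\Gamma$ and vanishes on $H$-free graphs. Deleting an edge $e$ lowers it by at most $1$, since discarding the copies through $e$ loses at most $2w(e)-w(e)^2$. We also note that if $2\le|W|\le v$, then $\binom{|W|}{j}\le v^{|W|-j}$, and hence
\begin{equation}\label{Eq:Binomial}
\sum_{U\subset W,\ |U|\ge2}\Lambda^{|U|-2}\le(\Lambda+v)^{|W|-2}.
\end{equation}

For $g\ge0$, let $\Gamma(s,g)$ be the random graph on a uniformly chosen $s$-subset of $[n]$ in which each pair $e$ is independently an edge with probability $\min\{1,g(e)\}$. For $f\ge0$, put
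\[
\Phi_{s,\delta,\Lambda}(f)=\frac{\Ex Z_\Lambda(\Gamma(s,\delta f))}{\delta\binom s2}.
\]
If this is positive, the support of $f$ contains $H$. The next lemma lets us pass to a larger and sparser sample without any loss.

\begin{lemma}\label{Lem:Scale}
Let $2\le s\le s'\le n$, $0<\delta'\le\delta$ and $\Lambda,\Lambda'\ge0$. If
$\frac{\Lambda}{s\delta^m}\ge\frac{\Lambda'+v}{s'(\delta')^m}$,
then $\Phi_{s',\delta',\Lambda'}(f)\ge\Phi_{s,\delta,\Lambda}(f)$ for all $f\ge0$.
\end{lemma}

\begin{proof}
Put $q=\delta'/\delta$ and $\theta=\binom s2/\binom{s'}2$. Fix a graph $\Gamma$ on $s'$ vertices, and let $S$ be a random set of $s$ of them. Let $w_S$ attain $Z_\Lambda(\Gamma[S])$, and put $w=\theta^{-1}\Ex w_S$. We have $w_S(W)=0$ unless $W\subset S$, and $\Pr[W\subset S]\le\theta(s/s')^{|W|-2}$ for $|W|\ge2$. By Cauchy--Schwarz,
\[
w(W)^2\le\theta^{-1}(s/s')^{|W|-2}\,\Ex\big[w_S(W)^2\big].
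\]

Form $\Gamma_q$ by keeping each edge of $\Gamma$ independently with probability $q$, and give the surviving copies the weights $w'=q^{1-h}w$. Then $\Ex|w'|=q|w|$. Consider two copies counted by $w(U)$, possibly equal, and let $W\supset U$ be the intersection of their vertex sets. Both are counted by $w(W)$, and they share at most $1+m(|W|-2)$ edges. Therefore
\[
\Ex\big[w'(U)^2\big]\le q\sum_{W\supset U}q^{-m(|W|-2)}w(W)^2.
\]
Combining the last two displays with~\eqref{Eq:Binomial} and the hypothesis, we get
\begin{align*}
\Ex Z_{\Lambda'}(\Gamma_q)&\ge\frac q\theta\,\Ex\Big[2|w_S|-\sum_{|W|\ge2}\Big(\frac{(\Lambda'+v)s}{q^ms'}\Big)^{|W|-2}w_S(W)^2\Big]\\
&\ge\frac q\theta\,\Ex Z_\Lambda(\Gamma[S]).
\end{align*}
Now take $\Gamma=\Gamma(s',\delta f)$. Then $\Gamma[S]$ is distributed as $\Gamma(s,\delta f)$, and $\Gamma_q$ is stochastically dominated by $\Gamma(s',\delta'f)$. Dividing by $\delta'\binom{s'}2$ proves the lemma.
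\end{proof}

Let $X(A)=\{f\ge0:\|f\|_1\le4,\ \|f\|_2^2\le A\}$. The last lemma says that on this set, little information about $f$ is needed to estimate $\Phi(f)$.

\begin{lemma}\label{Lem:Cells}
Let $A\ge16$, $0<\eta<1$, $\delta=\eta/A$, $1/\delta\le s\le n$ and $\Lambda\ge0$. Then $X(A)$ is a union of
\[
\exp\Big(O\big(\eta^{-2}\delta sn\log^2(1/\delta)\big)\Big)
\]
compact convex sets, called cells, on each of which $\Phi=\Phi_{s,\delta,\Lambda}$ varies by at most $20\eta$. The implied constant is absolute.
\end{lemma}

\begin{proof}
Let $S$ be a sequence of $s$ distinct vertices, and let $\Gamma\in\G_n$ be a graph all of whose edges meet $S$. For a pair $e$, let $S_e$ consist of $e$ and the first $s-2$ vertices of $S$ outside $e$. Define
\[
\psi_{S,\Gamma}(e)=Z_\Lambda(\Gamma[S_e]+e)-Z_\Lambda(\Gamma[S_e]-e)\in[0,1].
\]
Let $\Psi$ be the set of functions $\psi_{S,\Gamma}$ with $e(\Gamma)\le6\delta sn$, and put $\|u\|_\Psi=\max_{\psi\in\Psi}|\langle u,\psi\rangle|\le\|u\|_1$. Since $\delta n\ge1$,
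\[
\log|\Psi|\le s\log n+6\delta sn\log\frac{e}{6\delta}=O\big(\delta sn\log(1/\delta)\big).
\]

We first show that for $f,f'\in X(A)$,
\begin{equation}\label{Eq:Lipschitz}
|\Phi(f)-\Phi(f')|\le\|f-f'\|_\Psi+18\eta.
\end{equation}
Let $g\in X(A)$ satisfy $g\le1/\delta$. Choose $S$ uniformly, and put each pair $e$ meeting $S$ in $\Gamma$ independently with probability $\delta g(e)$. On $[0,1/\delta]^E$ the function $\Phi$ is a multilinear polynomial, and
\[
N\,\partial_e\Phi(g)=\Ex\,\psi_{S,\Gamma}(e).
\]
The normalized degree $d(a)=\frac1{n-1}\sum_{b\ne a}g(ab)$ of a random vertex has mean at most $4$ and second moment at most $A$. By Chebyshev's inequality, $\sum_{a\in S}d(a)\le5s$ except with probability $A/s\le\eta$. Given such an $S$, the mean and the variance of $e(\Gamma)$ are at most $5\delta sn$, so $e(\Gamma)\le6\delta sn$ except with probability $5/(\delta sn)\le\eta$. Hence $\psi_{S,\Gamma}\in\Psi$ with probability at least $1-2\eta$. Integrating along the segment between two such functions $g,g'$, and using $\|g-g'\|_1\le8$, we obtain
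\[
|\Phi(g)-\Phi(g')|\le\|g-g'\|_\Psi+16\eta.
\]
For any $f\in X(A)$, the function $g=\min\{f,1/\delta\}$ satisfies $\Phi(g)=\Phi(f)$ and $\|f-g\|_1\le\delta\|f\|_2^2\le\eta$. This proves~\eqref{Eq:Lipschitz}.

We now approximate $f\in X(A)$ by multiplicative updates, in the manner of the boosting proofs of dense model theorems (see~\cite{TTV}). Start from $g=1$ and put $\tau=\eta/16$. If $\|g\|_1>8$, let $\phi=-1$. Otherwise, choose $\phi\in\pm\Psi$ with $\langle f-g,\phi\rangle>\eta$, and stop if there is none. Replace $g$ by $ge^{\tau\phi}$ and repeat. The potential
\[
\frac1N\sum_e\Big(f(e)\log\frac{f(e)}{g(e)}-f(e)+g(e)\Big)
\]
is non-negative, and is initially $O(\log A)$ by Jensen's inequality. Since $e^t\le1+t+t^2$ for $|t|\le1$, a step of either kind lowers it by at least
\[
\tau\langle f-g,\phi\rangle-\tau^2\|g\|_1\ge\tau\eta/2.
\]
The process therefore stops within $J=O(\eta^{-2}\log A)$ steps, at one of at most $(2|\Psi|+2)^J$ functions $g$. By~\eqref{Eq:Lipschitz}, the corresponding sets $\{f\in X(A):\|f-g\|_\Psi\le\eta\}$ are the required cells.
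\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
We may assume that $\gamma<1/r$. Implied constants depend only on $H$ and $\gamma$, and $K$ is large compared with them. Put $R=DN$, so that $R\ge\eps^2n(n-1)\ge K^2(n-1)$.

For the lower bound we use an observation from~\cite{CGFS}. Let $\Pi$ be a balanced partition into $r$ parts, and let $j=N_\Pi\le N/r$. The intersection of $G$ and $G\triangle E_\Pi$ is $r$-colorable, so an $H$-intersecting family misses one of these two graphs. Hence
\[
1-M(n,p,H)\ge\beta(j)\ge\tfrac12\Pr\big[\mathrm{Bin}(j,p)=\lfloor j/2\rfloor\big]\ge\frac{e^{-D(j+1)}}{4(j+1)}\ge e^{-(1/r+\gamma)R}.
\]

\medskip\noindent
For the upper bound, we first divide $\Omega$ into scales. If $f\in\Omega$ and $\|f\|_2\ge4$, then $\eps\le1/8$, and so $D\le3\eps^2$. For such $f$, Pinsker's inequality gives
\begin{equation}\label{Eq:Pinsker}
I(f)\ge2\eps^2N\|f-1\|_2^2>R\|f\|_2^2/4.
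\end{equation}
Let $k=\lceil\log_2(1/\eps)\rceil$ and $A_i=2^{i+4}$. Let $R_1=(1/r-\gamma/2)R$, and $R_i=2^iR$ for $i\ge2$. Define
\[
X_0=\{f\in\Omega:I(f)\le R_1\},\qquad X_i=\Omega\cap X(A_i)\quad(1\le i\le k).
\]
By~\eqref{Eq:Pinsker}, these sets increase with $i$, and $I>R_i$ on $X_i\setminus X_{i-1}$. Since $\|f\|_2^2\le\|f\|_1/(2\eps)$ on $\Omega$, we have $X_k=\{f\in\Omega:\|f\|_1\le4\}$.

Put $\rho=2^{|m-2|/(m+3)}$, and for $1\le i\le k$ let
\[
t_i=\rho^i\ \text{ if }m<2,\qquad t_i=k\ \text{ if }m=2,\qquad t_i=\rho^{k-i}\ \text{ if }m>2.
\]
In each case $\sum_i1/t_i=O(1)$. With a constant $0<\alpha\le1/v$ to be chosen, set
\[
\eta_i=\alpha/t_i,\qquad\delta_i=\eta_i/A_i,\qquad s_i=\lceil t_i\delta_i^{-m}\rceil\ge1/\delta_i,
\]
and let $\delta_0=1$, $s_0=v$. Then $\delta_i$ is decreasing and $s_i$ is non-decreasing. For $0\le i\le k$ put
\[
\Lambda_i=vs_i\delta_i^m\sum_{j=i+1}^k\frac1{s_j\delta_j^m},\qquad\Phi_i=\Phi_{s_i,\delta_i,\Lambda_i}.
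\]
We check below that $s_k\le n$. Lemma~\ref{Lem:Scale} then gives $\Phi_0\le\Phi_1\le\cdots\le\Phi_k$.

\medskip\noindent
We claim that $\Phi_0\ge c_0$ on $X_0$, where $c_0=c_0(H,\gamma)>0$ does not depend on $\alpha$. Note that
\[
\eps\log\frac p{1-p}=\sum_{j\ge1}\frac{(2\eps)^{2j}}{2j-1}\le2D.
\]
As $\KL$ lies above its tangent at $1/2$, a pair with $f(e)\le\gamma/8$ contributes at least $(1-\gamma/4)D$ to $I(f)$. So for $f\in X_0$, the graph $\{e:f(e)>\gamma/8\}$ has at least $(1-1/r+\gamma/4)N$ edges. By the supersaturation theorem~\cite{ES}, a graph with this many edges contains $\Omega(n^v)$ copies of $H$. Hence $\Gamma(v,f)$ contains $H$ with probability bounded away from zero. When it does, weighting a single copy and using~\eqref{Eq:Binomial} gives $Z_{\Lambda_0}\ge(\Lambda_0+v)^{2-v}$. Since $\Lambda_0\le v^2\sum_i1/t_i$, the claim follows. We now fix $\alpha=\alpha(H,\gamma)$ so that $20\sum_i\eta_i<c_0$.

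Apply Lemma~\ref{Lem:Cells} to $X(A_i)$ and $\Phi_i$. The logarithm of the number of cells is $O(2^inL_i)$, where
\[
L_i=t_i^{m+2}\,2^{(m-2)i}\log^2(1/\delta_i)=\begin{cases}
O(i^2\rho^{-i})=O(1)&\text{if }m<2,\\
O(k^6)&\text{if }m=2,\\
O(k^2\eps^{2-m})&\text{if }m>2.
\end{cases}
\]
As $k=O(\log n)$ and $\eps\ge K\eps_H(n)$, we have $L_i=O(\eps^2n/K^2)$ in all three cases. In particular $s_k=O(4^kL_k)=O(n/K^2)$, so indeed $s_k\le n$. It also follows that there are at most $\exp(\gamma2^iR/8)$ cells at scale $i$.

\medskip\noindent
We construct the affine functions in stages, using Proposition~\ref{Prop:Chernoff}. Let $P_i$ be the set of points of $\Omega$ not excluded by the end of stage $i$; it is compact and convex. At stage $0$ we exclude the convex set $\{f\in\Omega:\|f\|_1\ge4\}$, at cost $e^{-4R}$. At stage $i\ge1$ we consider each cell $Q$ of scale $i$. If $Q\cap P_{i-1}$ is disjoint from $X_{i-1}$, we exclude $Q\cap P_{i-1}$ at cost $e^{-R_i}$. The total cost is at most
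\[
e^{-4R}+\sum_{i=1}^ke^{\gamma2^iR/8-R_i}\le e^{-(1/r-\gamma)R}.
\]

We show by induction that
\[
\Phi_i(f)\ge c_0-20\sum_{j=1}^i\eta_j\qquad\text{for all }f\in P_i\cap X_i.
\]
The case $i=0$ was proved above. Let $i\ge1$, let $f\in P_i\cap X_i$, and take a cell $Q$ of scale $i$ containing $f$. Since $f$ was not excluded, there is some $f'\in Q\cap P_{i-1}\cap X_{i-1}$. Then
\[
\Phi_i(f)\ge\Phi_i(f')-20\eta_i\ge\Phi_{i-1}(f')-20\eta_i,
\]
which completes the induction. Since $P_k\subset X_k$, every $f\in P_k$ has $\Phi_k(f)>0$, and so its support contains $H$. The theorem follows from Lemma~\ref{Lem:Family}.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Clique}}

We use the following standard combination of the container theorem~\cite{BMS,ST} with the removal lemma and the Erd\H{o}s--Simonovits stability theorem.

\begin{proposition}\label{Prop:Containers}
For all $r\ge2$ and $\gamma>0$ there are $\gamma'>0$ and, for large $n$, a family $\mathcal C\subset\G_n$ of size $e^{o(n^2)}$ with the following properties. Every $K_{r+1}$-free graph is contained in a member of $\mathcal C$. Every member with at least $(1-1/r-\gamma')N$ edges can be made $r$-partite by deleting at most $\gamma n^2$ edges.
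\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm:Clique}]
Write $V_1,\ldots,V_r$ for the parts of $\Pi$, allowing empty ones. We have $\beta(j)=\Theta(j^{-1/2}e^{-Dj})$ and
\begin{equation}\label{Eq:Inside}
N_\Pi=\frac{n(n-r)}{2r}+\frac12\sum_i\Big(|V_i|-\frac nr\Big)^2.
\end{equation}
With Stirling's formula, these give the stated order of $\Sigma$. They also show that $\sum_\Pi e^{-DN_\Pi}=O(n\Sigma)$, and that the partitions whose part sizes are all within $\log n$ of $n/r$ contribute $(1-o(1))\Sigma$ to $\Sigma$.

\medskip\noindent
We begin with the lower bounds. Let $\f$ be $K_{r+1}$-intersecting, and let $\Pi$ be one of these nearly balanced partitions. Let $J=\emptyset$ if $p>1/\sqrt2$; otherwise let $J$ be a maximum matching inside $V_1$. Put $B=E_\Pi\setminus J$ and
\[
\nu(G)=\min\{\mu_p(G),\mu_p(G\triangle B)\}.
\]
This measure has total mass $2\beta(|B|)$. After normalization, it is the product of a law on subsets of $B$ which is invariant under complementation and the $p$-biased law on the other pairs. We can thus couple two samples $G_1,G_2$ from it so that they are complementary on $B$. If $p^2\le1/2$, we can also arrange that for all $ab\in J$ and $x\notin V_1$, at most one of $G_1,G_2$ contains both $ax$ and $bx$.

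A copy of $K_{r+1}$ in $G_1\cap G_2$ would use an edge of $J$, but no such edge lies in a triangle of $G_1\cap G_2$. So $G_1$ and $G_2$ are never both in $\f$, and $\nu(\G_n\setminus\f)\ge\beta(|B|)$.

Bounding the minimum by the geometric mean gives $\nu\le e^{-D|B|}\pi$, where $\pi$ is the product measure with edge probability $1/2$ on $B$ and $p$ elsewhere. Under $\pi$, the expected codegree of a pair is, up to $o(n)$,
\[
\big(\tfrac14+(r-1)p^2\big)n/r\ \text{ on }E_\Pi,\qquad\big(p+(r-2)p^2\big)n/r\ \text{ elsewhere}.
\]
The first number exceeds the second by $\eps^2n/r$. Let $\mathcal E_\Pi$ consist of the graphs in which the pairs with codegree above the average of these two numbers are exactly those of $E_\Pi$. The families $\mathcal E_\Pi$ are disjoint, and $\pi(\mathcal E_\Pi)\ge1-e^{-\Omega(n)}$. Therefore
\[
\mu_p(\mathcal E_\Pi\setminus\f)\ge\beta(|B|)-e^{-D|B|-\Omega(n)}=(1-o(1))\beta(N_\Pi-|J|).
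\]
Summing over $\Pi$ proves both lower bounds, since $|J|=\Omega(n)$ when $p\le1/\sqrt2$.

\medskip\noindent
Now let $p>1/\sqrt2$, and fix $p'$ with $1/2<p'<p^2$. Choose $\zeta,\alpha,\gamma>0$ in this order, each sufficiently small, and take $\gamma'$ and $\mathcal C$ from Proposition~\ref{Prop:Containers}. Call a pair inside $V_i$ \emph{poor} in $G$ if it has at most $p'|V_j|$ common neighbors in some $V_j$ with $j\ne i$. Let $\mathcal A(\Pi,u)$ be the event that $|G\cap E_\Pi|\le N_\Pi/2+u$. It is independent of the edges between the parts, and its probability is at most $e^{-DN_\Pi}\kappa^u$, where $\kappa=p/(1-p)$.

Let $\f$ consist of the graphs $G$ which satisfy the following, for every $\Pi$.
\begin{enumerate}
\item If $C\in\mathcal C$ has fewer than $(1-1/r-\gamma')N$ edges, then $G$ contains more than half of the pairs outside $C$.
\item $G$ contains more than half of $E_\Pi$, or exactly half including its lexicographically first pair.
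\item If $\mathcal A(\Pi,\gamma n^2)$ holds, then all parts have size at least $n/(2r)$, and $G$ has density at least $0.6$ between any two subsets of different parts of size at least $\alpha n$.
\item If $t\ge1$, all parts have size at least $n/(2r)$, and $\mathcal A(\Pi,4\zeta nt)$ holds, then there are no $t$ disjoint poor pairs.
\end{enumerate}
Condition~(1) fails with probability at most $e^{o(n^2)-(1/r+\gamma')DN}=o(\Sigma)$, and~(2) fails with probability at most $\Sigma$. In~(3), the partitions with a small part contribute $o(\Sigma)$ by~\eqref{Eq:Inside}. By Hoeffding's inequality, the others contribute at most $O(n\Sigma)\kappa^{\gamma n^2}4^ne^{-\alpha^2n^2/50}=o(\Sigma)$.

As for~(4), among $t$ disjoint poor pairs at least $t/r^2$ have the same indices $i,j$. Their numbers of common neighbors in $V_j$ are independent, and each is at most $p'|V_j|$ with probability at most $e^{-cn}$, where $c=c(p,p',r)>0$. So~(4) fails with probability at most
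\[
O(n\Sigma)\sum_{t\ge1}\big(\kappa^{4\zeta n}n^2e^{-cn/r^2}\big)^t=o(\Sigma).
\]
Altogether, $1-\mu_p(\f)\le(1+o(1))\Sigma$.

Suppose that $G_1,G_2\in\f$ and that $T=G_1\cap G_2$ is $K_{r+1}$-free. Choose $\Pi$ to minimize the size of $J=T\cap E_\Pi$. By~(1) and Proposition~\ref{Prop:Containers}, $|J|\le\gamma n^2$. By~(2), $J$ is non-empty and both graphs satisfy $\mathcal A(\Pi,|J|)$. Hence~(3) applies, and $T$ has density at least $0.2$ between subsets of different parts of size at least $\alpha n$.

It follows that any sets of size at least $\zeta n$ in distinct parts span a clique of $T$ with one vertex in each set. Indeed, all but at most $r\alpha n$ vertices of the first set are adjacent to at least a fifth of each other set. Pick such a vertex, pass to its neighborhoods and repeat; this is possible if $r\alpha<5^{-r}\zeta$.

A vertex of degree at least $\zeta n$ in $J$ would have, by the minimality of $J$, at least $\zeta n$ neighbors in every part, and so would lie in a copy of $K_{r+1}$ in $T$. Thus $J$ has maximum degree below $\zeta n$, and contains a matching of size at least $|J|/(2\zeta n)$. An edge of $J$ which is poor in neither graph would have at least $(2p'-1)n/(2r)\ge\zeta n$ common $T$-neighbors in every other part, again giving a copy of $K_{r+1}$. So one of $G_1,G_2$ has $t\ge|J|/(4\zeta n)$ disjoint poor pairs, contradicting~(4). Hence $\f$ is $K_{r+1}$-intersecting.
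\end{proof}

\section{Proof of Proposition~\ref{Prop:Window}}

For $\Gamma\in\G_n$ and $0<u\le1/4$, let $\nu_{\Gamma,u}$ be the product measure with edge probability $1/2+u$ on $\Gamma$ and $1/2$ elsewhere.

\begin{lemma}\label{Lem:Coupling}
Let $F\subset H$ have at least two edges. Suppose that each edge of $\Gamma$ lies in at most $\Delta$ copies of $F$ in $\Gamma$, where $\Delta(16u)^{e(F)-1}\le1/2$. Then $\nu_{\Gamma,u}(\f)\le1/2$ for every $H$-intersecting family $\f$.
\end{lemma}

\begin{proof}
We may assume that $\f$ is closed under adding edges. Put $\lambda=16u$. Among the pairs $(G_1,G_2)$ such that $G_1\cup G_2=K_n$ and $G_1\cap G_2$ is an $F$-free subgraph of $\Gamma$, choose one with probability proportional to $\lambda^{|G_1\cap G_2|}$. By symmetry, $\Pr[G_1\in\f]\le1/2$.

The probability that $G_1=G$ is proportional to $Y(G)=\sum_T\lambda^{|T|}$, where $T$ runs over the $F$-free subgraphs of $G\cap\Gamma$. Adding a pair outside $\Gamma$ does not change $Y$. For $e\in\Gamma\setminus G$,
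\[
Y(G+e)/Y(G)=1+\lambda\Pr[T+e\text{ is $F$-free}],
\]
where $T$ is drawn with probability $\lambda^{|T|}/Y(G)$. Any $j$ given edges lie in $T$ with probability at most $\lambda^j$, as one sees by deleting them. So the ratio is at least $1+\lambda/2\ge(1+2u)/(1-2u)$. Thus, conditioned on all other pairs, each pair is at least as likely to be in $G_1$ as under $\nu_{\Gamma,u}$. Exposing the pairs one at a time shows that $G_1$ stochastically dominates $\nu_{\Gamma,u}$.
\end{proof}

Let $W$ be a regular graph with $q$ vertices and degree $\delta q>0$. For a uniformly random map $\sigma:[n]\to V(W)$, let $\Gamma_\sigma$ consist of the pairs mapped to edges of $W$. The next lemma is a crude form of the second moment computation for stochastic block models (see~\cite{MNS}).

\begin{lemma}\label{Lem:Hidden}
If $\eps q^3\sqrt n$ is sufficiently small, then the total variation distance between $\Ex_\sigma\nu_{\Gamma_\sigma,\eps/\delta}$ and $\mu_p$ is $O(\eps q^3\sqrt n)$.
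\end{lemma}

\begin{proof}
The matrix $U(i,j)=\delta^{-1}\mathbf 1[ij\in W]-1$ has zero row sums. The same holds for $V=U\otimes U$, whose entries are at most $q^2$ in absolute value and whose diagonal is positive. Let $z_1,\ldots,z_n$ be independent uniform elements of $V(W)^2$, and put $\kappa=\eps^2/(p(1-p))$. The $\chi^2$-divergence of the mixture from $\mu_p$ satisfies
\[
1+\chi^2=\Ex\prod_{a<b}\big(1+\kappa V(z_a,z_b)\big)\le\Ex\exp\Big(\frac\kappa2\sum_{z,z'}V(z,z')\xi_z\xi_{z'}\Big),
\]
where $\xi_z=|\{a:z_a=z\}|-n/q^2$. The last sum is at most $q^4\sum_z\xi_z^2$. By Jensen's inequality and the bound $\Pr[\xi_z^2>tn]\le2e^{-2t}$,
\[
1+\chi^2\le\Ex\exp(\kappa q^6\xi_z^2/2)=1+O(\eps^2q^6n).
\]
The total variation distance is at most $\sqrt{\chi^2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Window}]
For~(a), apply Lemma~\ref{Lem:Coupling} with $\Gamma=K_n$, $u=\eps$, a subgraph $F$ attaining $m_2(H)$, and $\Delta=O(n^{v(F)-2})$. For~(b), take $W=K_2$. Every $\Gamma_\sigma$ is bipartite, so Lemma~\ref{Lem:Coupling} applies with $F=H$ and $\Delta=0$. Lemma~\ref{Lem:Hidden} then gives $M(n,p,H)\le1/2+O(\eps\sqrt n)$.

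\medskip\noindent
For~(c), we recall what is proved in~\cite{OAI}. The graph $H$ is the incidence graph of $22$ triples covering $13$ points. These triples cover $33$ pairs, each exactly twice, and are connected under the relation of sharing a pair. For a graph $W$ with $q$ vertices and $a>0$ ordered edges, write
\[
\varrho(W)=\frac{\hom(H,W)/q^{35}}{(a/q^2)^{66}}=\frac{\hom(H,W)\,q^{97}}{a^{66}}.
\]
Then there is a graph $W_0$ with $\varrho(W_0)<1$.

Gluing the $22$ triangles along their common sides gives a connected closed surface with Euler characteristic at least $13-33+22=2$. So it is a sphere with exactly $13$ vertices, and $H$ is planar and bipartite. Hence $e(F)\le2v(F)-4$ for all $F\subset H$ with $v(F)\ge3$, and $m_2(H)=65/33$.

We first symmetrize $W_0$, following Szegedy~\cite{Sze}. Let $W_0$ have $q_0$ vertices and $a_0$ ordered edges, and let $l=ja_0$. The vertices of $W_1$ are the words of length $l$ over $V(W_0)$ in which each letter $x$ occurs $j\deg(x)$ times. Two words are adjacent if each ordered edge of $W_0$ occurs in exactly $j$ positions. Permutations of the positions act transitively on the vertices and on the ordered edges of $W_1$. This graph has at most $q_0^l$ vertices and $a_0^{l-o(l)}$ ordered edges, and $\hom(H,W_1)\le\hom(H,W_0)^l$. So we may fix $j$ with $\varrho(W_1)<1$.

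As in~\cite{CLS}, we amplify the gain by taking a tensor power $W$ of $W_1$, here with $q=\Theta(n^{1/1000})$ vertices. It has the same transitivity properties, and $\varrho(W)=q^{-b}$ for a constant $b>0$. Let $\delta q$ be its degree. With probability $1-o(1)$, all fibers of $\sigma$ have size at most $2n/q$. In that case, by transitivity, each edge of $\Gamma_\sigma$ lies in at most
\[
\Delta=O\Big(\frac{\hom(H,W)}{\delta q^2}\Big(\frac nq\Big)^{33}\Big)=O\big(n^{33}\delta^{65}q^{-b}\big)
\]
copies of $H$. If $\eps\le n^{-33/65+c}$ and $c$ is small enough, then both $\Delta(\eps/\delta)^{65}$ and $\eps q^3\sqrt n$ tend to zero. Lemmas~\ref{Lem:Coupling} and~\ref{Lem:Hidden} give $M(n,p,H)\le1/2+o(1)$.
\end{proof}

\end{document}
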